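# Multiplicities in Grassmann representations over finite rings, without a stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader and Onn proved that certain multiplicities in the Grassmann representations of $\mathrm{GL}_n(R)$ count embeddings of modules. Their theorem covers one family of irreducibles, and Grassmannians of small submodules. We remove both restrictions. The multiplicity of every irreducible in every Grassmann representation is an alternating sum of weighted embedding numbers. We also determine exactly when the Bader–Onn formula holds.

## 1. Introduction

Let $R$ be a finite ring with simple modules $S_1,\dots,S_r$. Modules are finite and representations are complex. For $v\in\mathbb N^r$ put $S^v=\bigoplus S_i^{v_i}$ and $\dim S^v=v$. Write
$$s(X)=\dim\operatorname{soc}X,\qquad t(X)=\dim(X/\operatorname{rad}X).$$
Vectors are compared componentwise, and $X\le Y$ means that $X$ embeds in $Y$.

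Following [BO1], a module $F$ is *symmetric* if every isomorphism between submodules of $F$ extends to an automorphism. Fix such an $F$, and put $G=\operatorname{Aut}F$ and $n=s(F)$. Let $\mathcal F_\nu$ be the permutation representation of $G$ on the set $\operatorname{Gr}(\nu,F)$ of submodules isomorphic to $\nu$.

Injective modules are symmetric, by uniqueness of injective hulls and Krull–Schmidt. Taking $F=\operatorname{Hom}_{\mathbb Z}(R^m,\mathbb Q/\mathbb Z)$ therefore covers $\mathrm{GL}_m(R)$ for every finite ring. A finite module over an infinite ring is covered by passing to $R/\operatorname{Ann}F$.

### Previous results

Let $e(\lambda,\nu)$ be the number of $\operatorname{Aut}\nu$-orbits of submodules of $\nu$ isomorphic to $\lambda$. Extending work of Hill [H], Bader and Onn [BO1] proved the following. If $(F,\phi)$ is a *symmetric couple*, then $\mathcal F_\phi=\bigoplus_{\lambda\le\phi}\mathcal U_\lambda$ with distinct irreducibles $\mathcal U_\lambda$, and
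$$\langle\mathcal U_\lambda,\mathcal F_\nu\rangle=e(\lambda,\nu)\qquad(\lambda,\nu\le\phi).\tag{1}$$
For $F=(\mathcal O/\mathfrak p^k)^n$, with $\mathcal O$ a discrete valuation ring, this requires $\lambda$ and $\nu$ to have rank at most $n/2$. It says nothing about the other constituents of $\mathcal F_\nu$. The decomposition of $\mathcal F_\nu$ is posed as Problem 1 in [BO2].

Complete decompositions are classical over fields [Z], and are known for $k=2$ [OS1]. For $n=3$, see the decomposition of the unramified principal series in [OS2].

In general, Knop's interpolation categories [K] lead to a labelling of irreducibles by *pairs* $(X,\pi)$, where $X$ is a module and $\pi\in\operatorname{Irr}(\operatorname{Aut}X)$. Each pair gives a representation $U(X,\pi)$ of $G$, recalled in §2, which is irreducible or zero. Over a field this is the eta correspondence, made explicit by Gurevich and Howe [GH]. Djament and Gaujal [DG] classify the related simple generic representations. Crisp, Meir and Onn [CMO] develop a labelling for arbitrary finite modules and revisit the $\mathcal U_\lambda$. A criterion for a label to occur in their theory is given in [IFM].

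The labelling by pairs is thus not new, nor is the existence of an occurrence criterion. What is new here, to my knowledge, is the organization of all pairs into series with a straightening law, the resulting unrestricted multiplicity formula, and the exact range of (1).

### Results

For a representation $\rho$ of $\operatorname{Aut}Y$, define the weighted embedding number
$$e(X,\pi;Y,\rho)=\sum_{X'}\dim\operatorname{Hom}_{\operatorname{Aut}(Y,X')}(\rho,\pi).$$
Here $X'$ runs over representatives of the $\operatorname{Aut}Y$-orbits of submodules isomorphic to $X$. The stabilizer $\operatorname{Aut}(Y,X')$ acts on $\pi$ through $\operatorname{Aut}X'$. In particular, $e(\lambda,1;\nu,1)=e(\lambda,\nu)$.

Put
$$\mathcal F_{Y,\rho}=\mathbb C[\operatorname{Inj}(Y,F)]\otimes_{\operatorname{Aut}Y}\rho .$$
Then $\mathcal F_{\nu,1}=\mathcal F_\nu$. The permutation representation on any orbit of flags of submodules also has this form.

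For a partition $\alpha$, padded with zeros, and $j\ge0$, put
$$\alpha^{[j]}=(\alpha_1+1,\dots,\alpha_j+1,\alpha_{j+2},\alpha_{j+3},\dots).$$
Thus $\alpha^{[0]}$ is $\alpha$ without its first row. A *multipartition* is an $r$-tuple of partitions. Its size $|\alpha|\in\mathbb N^r$, its first row $\alpha_1\in\mathbb N^r$, and $\alpha^{[j]}$ for $j\in\mathbb N^r$ are defined componentwise. We write $|j|=\sum j_i$.

**Theorem 1.** *The isomorphism classes of pairs are partitioned into series, independently of $F$. Each series $\mathfrak c$ has a module $X_{\mathfrak c}$, a vector $0\le\delta_{\mathfrak c}\le t(X_{\mathfrak c})$, and a bijective parametrization by multipartitions,*
$$\beta\longmapsto\mathfrak c(\beta)=(X_{\mathfrak c}\oplus S^{|\beta|},\ \pi_{\mathfrak c,\beta}),$$
*such that the following hold for every symmetric $F$.*

*(a) The irreducible representations of $G$ are, without repetition,*
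$$\Pi(\mathfrak c,\alpha)=U(\mathfrak c(\alpha^{[0]})),\qquad X_{\mathfrak c}\le F,\quad |\alpha|=n-s(X_{\mathfrak c})-\delta_{\mathfrak c}.$$

*(b) For every $Y\le F$ and every representation $\rho$ of $\operatorname{Aut}Y$,*
$$\boxed{\ \langle\Pi(\mathfrak c,\alpha),\mathcal F_{Y,\rho}\rangle=\sum_{j\in\mathbb N^r}(-1)^{|j|}\,e\bigl(\mathfrak c(\alpha^{[j]});Y,\rho\bigr).\ }$$

*(c) For $(X,\pi)=\mathfrak c(\beta)$ with $X\le F$, put $w=\delta_{\mathfrak c}+\beta_1\le t(X)$. Then $U(X,\pi)\ne0$ if and only if $s(X)+w\le n$. In that case its multiplicity in $\mathcal F_{Y,\rho}$ is $e(X,\pi;Y,\rho)$ whenever $Y\le F$ and $s(Y)+w\le n$.*

The series are constructed in §5 by iterating the little group method. Those containing the Bader–Onn representations have a closed form.

Let $M$ have no simple direct summand. Let $\chi^\beta$ be the unipotent representation of $\mathrm{GL}(S^{|\beta|})$ labelled by $\beta$, with one-row partitions giving the trivial representation. Inflate it to $\operatorname{Aut}(M\oplus S^{|\beta|})$ through the action on $\operatorname{soc}/(\operatorname{soc}\cap\operatorname{rad})$.

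**Theorem 2.** *Let $\lambda=M\oplus S^v\le F$, where $M$ has no simple summand, and put $\mathcal U_\lambda=U(\lambda,1)$. Then $\mathcal U_\lambda\neq0$ if and only if $s(\lambda)+t(\lambda)\le n$. Assume this. Put $N=n-s(M)-t(M)$, and let $\alpha$ have components $(N_i-v_i,v_i)$.*

*(a) For every $\nu\le F$,*
$$\langle\mathcal U_\lambda,\mathcal F_\nu\rangle=\sum_{j\in\mathbb N^r}(-1)^{|j|}\,e\bigl(M\oplus S^{|\alpha^{[j]}|},\chi^{\alpha^{[j]}};\nu,1\bigr).$$

*(b) For $\lambda\le\nu\le F$ we have $\langle\mathcal U_\lambda,\mathcal F_\nu\rangle\le e(\lambda,\nu)$, with equality **if and only if** $t(\lambda)+s(\nu)\le n$.*

We show in §7 that this recovers the Bader–Onn theorem, with the same labels. In their main example the results read as follows.

**Corollary 3.** *Let $F=(\mathcal O/\mathfrak p^k)^n$. Suppose that the partition $\lambda\le F$ has $l\le n/2$ parts, of which $c$ exceed $1$. Let $\lambda\langle m\rangle$ be $\lambda$ with ones appended so that it has $m$ parts. For every $\nu\le F$,*
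$$\langle\mathcal U_\lambda,\mathcal F_\nu\rangle=e(\lambda,\nu)-e(\lambda\langle n+1-l\rangle,\nu)+\sum_{j=2}^{c}(-1)^j e\bigl(\lambda\langle n-c+j\rangle,\chi^{(n-c-l+1,\,l-c+1,\,1^{j-2})};\nu,1\bigr).$$
*For $\lambda\le\nu$, formula (1) holds if and only if $\operatorname{rk}\lambda+\operatorname{rk}\nu\le n$. Moreover,*
$$\mathcal F_\nu\cong\bigoplus_{(X,\pi)}U(X,\pi)^{\oplus e(X,\pi;\nu,1)}\quad\Longleftrightarrow\quad 2\operatorname{rk}\nu\le n+1 .$$

For example, take $n=4$, $k=2$, $\lambda=(2,2)$ and $\nu=(2,2,2,1)$. The formula gives $1-2+1=0$, where the last term is the dimension of the Borel invariants in the Steinberg representation of $\mathrm{GL}_2$. So nontrivial weights are needed even for the $\mathcal U_\lambda$.

Like (1), these results express multiplicities through the embedding problem. They do not solve that problem, or classify the representations of the groups $\operatorname{Aut}X$.

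**Method.** Möbius inversion, used in this subject in [BO1] and [K], expands $\mathcal F_{Y,\rho}$ in virtual characters $\Theta(X,\pi)$. We prove that each of these is zero or plus or minus an irreducible, according to the Jacobi–Trudi straightening rule familiar from symmetric groups. The reduction to finite fields uses a Fourier transform and a recursion modelled on the analysis of the general affine group in [Z].

## 2. Harmonic parts and Möbius inversion

Let a finite group $A$ act on a module $T$, and let $\Gamma$ be another finite group. A *system* is a family of finite left $\Gamma$-sets $\Omega(Z)$, indexed by the submodules $Z\subset T$. It comes with restriction maps $\Omega(Z)\to\Omega(Z')$ for $Z'\subset Z$ and a right action $\Omega(Z)\to\Omega(a^{-1}Z)$ of $A$, all mutually compatible. Define a bimodule and a virtual bimodule by
$$\mathcal H=\bigcap_{Z\ne T}\ker\bigl(\mathbb C[\Omega(T)]\to\mathbb C[\Omega(Z)]\bigr),\qquad
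\Theta=\sum_{j\ge0}(-1)^j\bigoplus_{Z_j\subsetneq\dots\subsetneq Z_0=T}\mathbb C[\Omega(Z_j)].$$
Let $\mu_a$ be the Möbius function of the lattice of $a$-stable submodules. Hall's chain formula gives the character
$$\Theta(g,a)=\sum_{aZ=Z}\mu_a(Z,T)\,\#\{x\in\Omega(Z):gx=xa\}.\tag{2}$$

Take $T=X$, $A=\operatorname{Aut}X$, $\Gamma=G$ and $\Omega(Z)=\operatorname{Inj}(Z,F)$. Call the resulting objects $\mathcal H_X$ and $\Theta_X$, and put
$$U(X,\pi)=\mathcal H_X\otimes_A\pi,\qquad\Theta(X,\pi)=\Theta_X\otimes_A\pi .$$

**Lemma 4** (cf. [K]). *The nonzero $U(X,\pi)$ are irreducible, pairwise inequivalent, and exhaust $\operatorname{Irr}G$.*

*Proof.* Two embeddings $f:X\to F$ and $f':Y\to F$ determine a submodule $Z=f^{-1}(f'Y)$ and an embedding $u:Z\to Y$ with $f'u=f|_Z$. The map $u$ determines the kernel of $X\oplus Y\to F$. By symmetry of $F$, it therefore determines the $G$-orbit of $(f,f')$.

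For any $Z\subset X$ and any embedding $u:Z\to Y$, define
$$C_u:\mathbb C[\operatorname{Inj}(X,F)]\to\mathbb C[\operatorname{Inj}(Y,F)],\qquad f\mapsto\sum_{f'u=f|_Z}f'.$$
This is the sum of the orbit operators belonging to the extensions of $u$. By triangularity, the $C_u$ span all $G$-maps.

The operator $C_u$ kills $\mathcal H_X$ unless $Z=X$, and its image is orthogonal to $\mathcal H_Y$ unless $uZ=Y$. Thus $\operatorname{Hom}_G(\mathcal H_X,\mathcal H_Y)$ is spanned by the isomorphisms $X\to Y$. The double centralizer theorem gives irreducibility and inequivalence.

Every irreducible occurs in $\mathbb C[\operatorname{Inj}(F,F)]=\mathbb C[G]$. If $X$ has minimal length such that it occurs in $\mathbb C[\operatorname{Inj}(X,F)]$, then it occurs in $\mathcal H_X$. ∎

**Lemma 5.** *For every module $Y$ and every $\rho$,*
$$\mathcal F_{Y,\rho}=\sum_{(X,\pi)}e(X,\pi;Y,\rho)\,\Theta(X,\pi).$$

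*Proof.* Inverting (2) shows that the character of $\mathbb C[\operatorname{Inj}(Y,F)]$ at $(g,a)$ is $\sum_{X\subset Y,\ aX=X}\Theta_X(g,a|_X)$. Hence this bimodule is the sum, over orbit representatives $X\subset Y$, of $\Theta_X$ induced from $G\times\operatorname{Aut}(Y,X)$. Tensor with $\rho$ and apply Frobenius reciprocity. ∎

## 3. The semisimple case

A *space* will mean a semisimple module. Spaces form a category equivalent to that of $r$-tuples of vector spaces over the finite fields $\operatorname{End}S_i$. We use this equivalence to take duals and traces. Fix an additive character $\psi$ of $\prod\operatorname{End}S_i$ that is nontrivial on each factor.

We use the following facts from [Z]. Under parabolic induction, the sum of the representation groups of the $\mathrm{GL}_m(\mathbb F_q)$ is a tensor product $\Lambda\otimes\Lambda'$. Here $\Lambda$ is the ring of symmetric functions, with Schur functions $\mathsf s_\beta=\chi^\beta$. The irreducibles are uniquely the products $\gamma\,\mathsf s_\beta$, where $\gamma$ is an irreducible whose cuspidal support avoids the trivial character of $\mathrm{GL}_1$. The complete symmetric function $\mathsf h_j$ is the trivial representation. Adjoints $f^\perp$ of multiplication by $f\in\Lambda$ act only on the factor $\Lambda$. For general $r$ we take outer tensor products.

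The next lemma is essentially known; compare [GH].

**Lemma 6.** *Take $F=S^m$, and let $\sigma=\gamma\,\mathsf s_\beta\in\operatorname{Irr}\mathrm{GL}(W)$. Put $N=m-\deg\gamma$. There is at most one pair $(\alpha,j)$ with $|\alpha|=N$ and $\beta=\alpha^{[j]}$. If it exists, then $\Theta(W,\sigma)=(-1)^{|j|}\gamma\,\mathsf s_\alpha$. Otherwise $\Theta(W,\sigma)=0$. Furthermore, $U(W,\sigma)=\gamma\,\mathsf s_\alpha$ if the pair exists with $j=0$, and $U(W,\sigma)=0$ in all other cases.*

*Proof.* Everything factors over the simple modules, so assume $r=1$. Write $\Theta(\sigma)$ for $\Theta(W,\sigma)$, extended linearly. Lemma 5 says that
$$\sigma\,\mathsf h_{m-\deg\sigma}=\sum_i\Theta(\mathsf h_i^\perp\sigma).$$
The inverse of $\sum\mathsf h_i^\perp$ is $\sum(-1)^i\mathsf e_i^\perp$, where $\mathsf e_i$ is the elementary symmetric function. Therefore
$$\Theta(\sigma)=\gamma\sum_i(-1)^i\,\mathsf h_{N-|\beta|+i}\,\mathsf e_i^\perp\mathsf s_\beta=\gamma\,\mathsf s_{(N-|\beta|,\beta)}.$$
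The last equality is the first-row expansion of the Jacobi–Trudi determinant [M, I.5]. Either the first row of this determinant repeats another row, or it can be moved past a unique number $j$ of rows to give the determinant of a partition $\alpha$. The second case occurs exactly when $\beta=\alpha^{[j]}$. This proves the assertions about $\Theta$.

By Pieri's rule, an irreducible $\gamma\,\mathsf s_\alpha$ of degree $m$ occurs in $\mathbb C[\operatorname{Inj}(S^w,S^m)]$, for $w\le m$, exactly when $\alpha_1\ge m-w$. By Lemma 4 and its proof, it occurs in $\mathcal H_{S^w}$ exactly when $\alpha_1=m-w$. Since $\mathsf h_{\alpha_1}^\perp\mathsf s_\alpha=\mathsf s_{\alpha^{[0]}}$, the assertion about $U$ follows. ∎

## 4. Frames

We now define a class of systems that is closed under the reductions we need.

A *frame* $\mathfrak f=(B,P,Q)$ consists of a finite group $B$ acting linearly on spaces $P$ and $Q$. For spaces $W,V$, put $T=W\oplus Q$. Write $\operatorname{pr}$ for projections onto $Q$. For a subspace $Z\subset T$ put
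$$\mathfrak f(Z,V)=\{(b,\varphi_P,\varphi_V)\in B\times\operatorname{Hom}(Z,P)\times\operatorname{Hom}(Z,V):\ \varphi_V|_{Z\cap W}\text{ is injective}\}.$$
Such a triple defines an injection
$$P\oplus Z\to P\oplus V\oplus Q,\qquad(p,z)\mapsto(bp+\varphi_Pz,\ \varphi_Vz,\ b\operatorname{pr}z).$$
We compose triples by composing these injections and multiplying their $B$-components.

Then $B(W):=\mathfrak f(T,W)$ is a group acting on $T$. The sets $\mathfrak f(Z,V)$ form a system with $A=B(W)$ and $\Gamma=B(V)$. For $m=\dim V$ and a representation $\pi$ of $B(W)$, put
$$U_m(\pi)=\mathcal H\otimes_{B(W)}\pi,\qquad\Theta_m(\pi)=\Theta\otimes_{B(W)}\pi .$$
Both are defined to be zero if $m\in\mathbb Z^r\setminus\mathbb N^r$.

### Inert subgroups

The group $B(0)=\operatorname{Hom}(Q,P)\rtimes B$ lies in every $B(W)$. Let $B_0\subset B$ be the subgroup acting trivially on $P$ and $Q$, and put $B^\circ=\operatorname{Hom}(Q,P)\times B_0$. Call $D\subset B^\circ$ *inert* if it is a normal subgroup of $B(0)$.

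For $y\in B^\circ$ and $x=(b,\varphi_P,\varphi_V)$, the composition rule gives $yx=x(b^{-1}yb)$. So $Dx=xD$ for inert $D$. In particular, $D$ is normal in every $B(W)$. Moreover, if $\pi$ is trivial on $D$, then so are $U_m(\pi)$ and $\Theta_m(\pi)$, and both can be computed from the system $\mathfrak f(Z,V)/D$.

### Gluing

Suppose that $B$ acts on a module $M$ and preserves submodules $P\subset I\subset M$, with $P$ and $Q=M/I$ semisimple. This gives a frame. Let $\tilde Z\subset M\oplus W$ be the preimage of $Z\subset W\oplus Q$. For $x=(b,\varphi_P,\varphi_V)$ define
$$\tilde x:\tilde Z\to M\oplus V,\qquad(y,w)\mapsto(by+\varphi_Pz,\ \varphi_Vz),\quad\text{where }z=(w,y+I).\tag{3}$$
This map is injective: if $\tilde x(y,w)=0$, then successively $y\in I$, $w=0$ and $y=0$. Since $P\subset I$, the assignment $x\mapsto\tilde x$ respects composition. It also respects restriction. The triple $x$ is determined by $b$ and $\tilde x$.

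### Good families

A *good family* with parameters $d\in\mathbb N^r$ and $0\le\delta\le\dim Q$ is a family $\pi_\beta\in\operatorname{Irr}B(S^{d+|\beta|})$, indexed by all multipartitions, with the following properties for every $m$. Here $\alpha$ ranges over multipartitions of size $m-d-\delta$.

* **(G1)** $U_m(\pi_\beta)\ne0$ if and only if $\beta=\alpha^{[0]}$ for some $\alpha$.
* **(G2)** $\Theta_m(\pi_\beta)=(-1)^{|j|}U_m(\pi_{\alpha^{[0]}})$ if $\beta=\alpha^{[j]}$, and $\Theta_m(\pi_\beta)=0$ if $\beta$ has no such form.
* **(G3)** The restrictions of the $\pi_\beta$ to $B^\circ$ have a common irreducible constituent.

If one member of a good family is trivial on an inert subgroup $D$, then all members are. Indeed, by (G3) each member then has a nonzero $D$-fixed vector, and $D$ is normal.

## 5. The reduction

**Proposition 7.** *For every frame, $\bigsqcup_{v\in\mathbb N^r}\operatorname{Irr}B(S^v)$ is a disjoint union of good families.*

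The proof consists of a base case and two reduction steps.

### 5.1. The case $P=Q=0$

Here $B(W)=B\times\mathrm{GL}(W)$ and $\mathfrak f(Z,V)=B\times\operatorname{Inj}(Z,V)$. Fix $\rho\in\operatorname{Irr}B$ and $\gamma$ as in §3. By Lemma 6, the representations $\rho\boxtimes\gamma\,\mathsf s_\beta$ form a good family with $d=\deg\gamma$ and $\delta=0$. These families partition the irreducibles.

### 5.2. The case $P\ne0$: little groups

Write $B(W)=J(W)\rtimes L(W)$, where $J(W)=\operatorname{Hom}(T,P)$ and
$$L(W)=\{(b,a)\in B\times\mathrm{GL}(T):\ \operatorname{pr}a=b\operatorname{pr}\}.$$
We use the following extension property.

**(E)** *If $I\subset T$ is a subspace and $x:I\to T$ is injective with $\operatorname{pr}x=b\operatorname{pr}$, then $x$ extends to some $a$ with $(b,a)\in L(W)$.*

To see this, extend $x|_{I\cap W}$ to an automorphism of $W$. This defines $a$ on $I+W$. On a complement, take any lift of $b\operatorname{pr}$.

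**Orbits.** The characters of $J(W)$ are $\psi_\theta(h)=\psi(\operatorname{tr}h\theta)$, for $\theta:P\to T$. The group $L(W)$ acts on them by $\theta\mapsto a\theta b^{-1}$.

Call $\theta:P\to W_1\oplus Q$ *minimal* if its image contains $W_1$. For each dimension of $W_1$, fix representatives of the $L(W_1)$-orbits of minimal maps.

By (E), any $\theta:P\to T$ is conjugate to a minimal map into $W_1\oplus Q$, where $W=W_1\oplus W'$ and $\dim W_1=\dim(\operatorname{im}\theta\cap W)$. Again by (E), two such minimal maps are $L(W)$-conjugate only if they are $L(W_1)$-conjugate. So our representatives with $\dim W_1\le\dim W$ represent the $L(W)$-orbits exactly once.

By the little group theorem, the irreducibles of $B(W)$ are uniquely
$$\pi=\operatorname{Ind}_{J(W)\rtimes L(W)_\theta}^{B(W)}(\psi_\theta\otimes\tau),\qquad\tau\in\operatorname{Irr}L(W)_\theta.\tag{4}$$

**The new frame.** Fix a minimal representative $\theta$. Put $M=W_1\oplus Q$ and $I=\operatorname{im}\theta$, and define
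$$\mathfrak f'=(B',P',Q')=(L(W_1)_\theta,\ W_1,\ M/I).$$
This frame does not depend on $W'$, and it is of the form considered under "Gluing". The kernel $D'$ of the gluing homomorphism $B'(0)\to B'$ consists of the elements with $B'$-component $(1,1+z)$ and $\varphi_{P'}=-z$, where $z\in\operatorname{Hom}(Q',P')$. It is inert.

For $V=W_1\oplus V'$ and $I\subset Z\subset T$, put
$$\Omega_\theta(Z)=\{(b,x):\ b\in B,\ x:Z\to V\oplus Q\text{ injective},\ \operatorname{pr}x=b\operatorname{pr},\ x\theta=\theta b\}.$$
We claim that gluing, together with the projection $B'\to B$, gives a bijection
$$\mathfrak f'(Z/I,V')/D'\ \xrightarrow{\ \sim\ }\ \Omega_\theta(Z).\tag{5}$$

Let $(b,x)\in\Omega_\theta(Z)$. Then $x(I)=I$, so by (E) the map $x|_I$ extends to some $(b,g)\in B'$. The difference between $x$ and the map $(y,w')\mapsto gy$ kills $I$ and takes values in $V=P'\oplus V'$. It supplies $\varphi_{P'}$ and $\varphi_{V'}$. Injectivity of $x$ on $W_1\oplus(Z\cap W')$ gives the required injectivity of $\varphi_{V'}$. This proves surjectivity.

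Two choices of $g$ differ by a factor $1+z$ with $z\in\operatorname{Hom}(Q',P')$, and $g$ determines the preimage. So the fibres are the $D'$-orbits, which proves (5).

Taking $Z=T$ and $V=W$ gives
$$L(W)_\theta\cong B'(W')/D'.$$
Since gluing respects composition and restriction, (5) is an isomorphism of systems.

**Transport of $U$ and $\Theta$.** We claim that, for $\pi$ as in (4),
$$U_m(\pi)=\operatorname{Ind}_{J(V)\rtimes L(V)_\theta}^{B(V)}\bigl(\psi_\theta\otimes U'_{m-\dim W_1}(\tau)\bigr),\quad\text{and likewise for }\Theta.\tag{6}$$
Primes refer to $\mathfrak f'$, and the right side is zero if $m\not\ge\dim W_1$.

Let $\varepsilon\in\mathbb C[J(W)]$ be the idempotent of $\psi_\theta$. For any right $B(W)$-module $\mathcal M$ we have $\mathcal M\otimes_{B(W)}\pi=\mathcal M\varepsilon\otimes_{L(W)_\theta}\tau$. The group $J(W)$ fixes every subspace $Z\subset T$, so we may apply $\varepsilon$ to each $\mathbb C[\mathfrak f(Z,V)]$ separately.

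Each $J(W)$-orbit in $\mathfrak f(Z,V)$ contains exactly one element with $\varphi_P=0$, and its stabilizer is $\operatorname{Hom}(T/Z,P)$. Hence $\mathbb C[\mathfrak f(Z,V)]\varepsilon$ vanishes unless $Z\supset I$. For $Z\supset I$, it has the basis
$$(b,x)\varepsilon,\qquad x:Z\to V\oplus Q\text{ injective},\quad\operatorname{pr}x=b\operatorname{pr}.$$
This set is empty unless $m\ge\dim W_1$.

An element $h\in J(V)$ acts on $(b,x)\varepsilon$ from the left by the scalar $\psi(\operatorname{tr}b^{-1}hx\theta)$. Thus this vector has weight $x\theta b^{-1}$. By (E), all these weights are $L(V)$-conjugate to $\theta$. The $\theta$-weight space is $\mathbb C[\Omega_\theta(Z)]$. Therefore
$$\mathbb C[\mathfrak f(Z,V)]\varepsilon\cong\operatorname{Ind}_{J(V)\rtimes L(V)_\theta}^{B(V)}\bigl(\psi_\theta\otimes\mathbb C[\Omega_\theta(Z)]\bigr),$$
compatibly with restriction and with $L(W)_\theta$. The surviving subspaces $Z\supset I$ correspond to the subspaces of $T/I=W'\oplus Q'$. Taking kernels and alternating sums, and using (5), proves (6).

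**Consequence.** Let $(\tau_\beta)$ be a good family for $\mathfrak f'$ that is trivial on $D'$, with parameters $(d',\delta')$. Then (4) turns it into a good family for $\mathfrak f$ with parameters $(d'+\dim W_1,\delta')$.

Indeed, $\delta'\le\dim Q'\le\dim Q$. Properties (G1) and (G2) follow from (6), because induction kills no nonzero representation. For (G3), observe that $\operatorname{Hom}(Q,P)\subset J(W)$ and that $B_0\subset B'$ acts trivially on $P'$ and $Q'$. The subspaces $\psi_\theta\otimes\tau_\beta\subset\pi_\beta$ therefore have a common $B^\circ$-constituent.

### 5.3. The case $P=0$, $Q\ne0$: Fourier transform

Let $\mathfrak f'=(B,Q^*,0)$, and write $B'(\cdot)$ for its groups. Inverse transposition on $T$ gives an isomorphism $B(W)\cong B'(W^*)$. Let $\pi^\sharp$ correspond to $\pi$ under this isomorphism.

We have $B(V)=\operatorname{Hom}(Q,V)\rtimes(B\times\mathrm{GL}(V))$. If $m\ge\dim Q$, write $V=V'\oplus Q$ and let $\xi_0:V\to Q$ be the projection. It defines the character $\psi_{\xi_0}(h)=\psi(\operatorname{tr}h\xi_0)$ of $\operatorname{Hom}(Q,V)$. Its stabilizer in $B\times\mathrm{GL}(V)$ is $B(V')\cong B'(V'^*)$. We claim that
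$$U_m(\pi)=\operatorname{Ind}_{\operatorname{Hom}(Q,V)\rtimes B(V')}^{B(V)}\bigl(\psi_{\xi_0}\otimes U'_{m-\dim Q}(\pi^\sharp)\bigr),\quad\text{and likewise for }\Theta,\tag{7}$$
where the right side is zero if $m\not\ge\dim Q$.

**A symmetric description.** Let $\mathcal M=\mathbb C[B\times\operatorname{Hom}(T,V)]$, with actions given by composition. For $C\subset Z\cap W$, let $\mathcal M_{C,Z}\subset\mathcal M$ be spanned by the sums over the fibres of
$$B\times\operatorname{Hom}(T/C,V)\to B\times\operatorname{Hom}(Z/C,V).$$
Orthogonality to all $\mathcal M_{C,T}$ with $C\ne0$ means being supported on maps injective on $W$. Orthogonality to $\mathcal M_{0,Z}$ means being killed by restriction to $Z$. Hence
$$\mathcal H=\Bigl(\sum_{C\neq0}\mathcal M_{C,T}+\sum_{Z\ne T}\mathcal M_{0,Z}\Bigr)^\perp.\tag{8}$$
If $(b,\varphi)\in B\times\operatorname{Hom}(Z,V)$ is fixed by $(g,a)\in B(V)\times B(W)$, then $W\cap\ker\varphi$ is $a$-stable. Möbius inversion on this subspace turns (2) into
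$$\Theta(g,a)=\sum_{C\subset Z\cap W}\mu_a(0,C)\,\mu_a(Z,T)\operatorname{tr}\bigl((g,a)\mid\mathcal M_{C,Z}\bigr),\tag{9}$$
where the sum is over $a$-stable $C$ and $Z$.

**The Fourier basis.** The space $\mathcal M$ has the orthogonal basis
$$[b,\xi]=\sum_\varphi\psi(-\operatorname{tr}\varphi\xi)\,(b,\varphi),\qquad\xi\in\operatorname{Hom}(V,T).$$
The groups $B(W)$, $B\times\mathrm{GL}(V)$ and $\operatorname{Hom}(Q,V)$ act, respectively, by
$$[b,\xi](b',a)=[bb',a^{-1}\xi],\qquad(b',g)[b,\xi]=[b'b,\xi g^{-1}],\qquad h[b,\xi]=\psi(\operatorname{tr}(hb\operatorname{pr}\xi))\,[b,\xi].\tag{10}$$
The annihilators of $\operatorname{Hom}(T/Z,V)$ and $\operatorname{Hom}(T/C,V)$ are $\operatorname{Hom}(V,Z)$ and $\operatorname{Hom}(V,C)$. So $\mathcal M_{C,Z}$ has as a basis the sums of the $[b,\xi]$ over the fibres of
$$B\times\operatorname{Hom}(V,Z)\to B\times\operatorname{Hom}(V,Z/C).$$

Let $\mathcal S_C$ have the basis $B\times\operatorname{Surj}(V,T/C)$, with actions given by (10). In (9), the sum over $Z$ is now Möbius inversion on the image of $\xi$. Thus (8) and (9) become
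$$\mathcal H=\bigcap_{0\ne C\subset W}\ker(\mathcal S_0\to\mathcal S_C),\qquad\Theta(g,a)=\sum_{C\subset W,\ aC=C}\mu_a(0,C)\operatorname{tr}\bigl((g,a)\mid\mathcal S_C\bigr).\tag{11}$$

The weights $b\operatorname{pr}\xi:V\to Q$ occurring in $\mathcal S_C$ are surjective. Hence $\mathcal S_C=0$ unless $m\ge\dim Q$. In the latter case all weights are conjugate to $\xi_0$, so $\mathcal S_C$ is induced from its $\xi_0$-weight space.

Let $C^\perp\subset W^*$ be the annihilator of $C$. Transposition identifies the basis of that weight space with the pairs $(b,\xi^*)$ in which
$$\xi^*:Q^*\oplus C^\perp\to Q^*\oplus V'^*$$
is injective and restricts on $Q^*$ to the contragredient action of $b$. This is the set $\mathfrak f'(C^\perp,V'^*)$. The identification is equivariant by (10), and the maps $\mathcal S_0\to\mathcal S_C$ become restrictions. Finally, $C\mapsto C^\perp$ reverses the lattice, so it carries $\mu_a(0,C)$ to the Möbius value of $(C^\perp,W^*)$. Now (11) proves (7).

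**Consequence.** A good family for $\mathfrak f'$ necessarily has parameters $(d,0)$. By (7), it gives a good family for $\mathfrak f$ with parameters $(d,\dim Q)$. Property (G3) is preserved because $B^\circ=B_0$ for both frames.

### 5.4. Proof of Proposition 7

Start with an irreducible of $B(W)$ and apply §5.2 or §5.3 repeatedly. The sum of the coordinates of
$$\dim W+\dim P+2\dim Q$$
strictly decreases at each step. This is clear in §5.3. In §5.2 no summand increases, and either $W_1\ne0$, so that $W$ shrinks, or $P'=0\neq P$.

We therefore reach a frame with $P=Q=0$, and a member of one of the families of §5.1. Transport this whole family back along the chain of reductions. At each use of §5.2, one member is trivial on $D'$, so all members are. We obtain a good family containing the original irreducible.

The correspondences (4) and $\pi\leftrightarrow\pi^\sharp$ are bijections. So an irreducible determines its chain of reductions, its final family and its index $\beta$, and is determined by them. The families are therefore disjoint. ∎

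## 6. Proof of Theorem 1

**The series.** Every module is isomorphic to $X=M\oplus W$, where $W$ is a space and $M$ has no simple summand. Both summands are unique up to isomorphism. We have $\operatorname{soc}M\subset\operatorname{rad}M$, because a simple submodule outside the radical splits off. Gluing therefore applies, with $I=\operatorname{rad}M$, to the frame
$$\mathfrak f=(B,P,Q)=(\operatorname{Aut}M,\ \operatorname{soc}M,\ M/\operatorname{rad}M).$$

Maps $W\to M$ land in $P$, and maps $M\to W$ factor through $Q$. An endomorphism of $X$ is thus triangular on $\operatorname{soc}X=P\oplus W$. It is invertible exactly when its diagonal blocks on $M$ and $W$ are invertible. Consequently, gluing gives a surjection $B(W)\to\operatorname{Aut}X$. Its kernel is the inert subgroup
$$D=\{(1+z,-z):z\in\operatorname{Hom}(Q,P)\}\subset B(0).$$

By Proposition 7 and (G3), the pairs $(M\oplus W,\pi)$ are partitioned by those of the constructed good families that are trivial on $D$. These are our series. For a family with parameters $(d,\delta)$, put $X_{\mathfrak c}=M\oplus S^d$ and $\delta_{\mathfrak c}=\delta\le t(M)$. None of this depends on $F$.

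**Passing to $F$.** Suppose that $M\le F$. Let $\dim V=n-s(M)$ and $E=\operatorname{Inj}(M\oplus V,F)$. Any embedding of $M$ extends to an element of $E$, by mapping $V$ onto a complement of the image of $P$ in $\operatorname{soc}F$. Every $\iota\in E$ maps $P\oplus V$ onto $\operatorname{soc}F$. We claim that
$$E\times_{B(V)}\mathfrak f(Z,V)\to\operatorname{Inj}(\tilde Z,F),\qquad(\iota,x)\mapsto\iota\tilde x,\tag{12}$$
is a bijection.

Let $f\in\operatorname{Inj}(\tilde Z,F)$. By symmetry of $F$, the map $f|_{\operatorname{rad}M}$ extends to an embedding of $M$, and hence to some $\iota\in E$. The map $(y,w)\mapsto f(y,w)-\iota(y)$ factors through the semisimple module $Z$. It therefore equals $\iota\circ(\varphi_P,\varphi_V)$ for some $(\varphi_P,\varphi_V):Z\to P\oplus V$. Injectivity of $f$ on $P\oplus(Z\cap W)$ shows that $(1,\varphi_P,\varphi_V)\in\mathfrak f(Z,V)$. So (12) is surjective.

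Now suppose that $\iota\tilde x=\iota'\tilde x'$. Using $B\subset B(V)$, we may assume that $x$ and $x'$ have $B$-component $1$. Then $\iota'-\iota$ kills $\operatorname{rad}M$, so it takes values in $\operatorname{soc}F$. Hence $\iota'=\iota\tilde y$ for some $y\in B(V)$ with $B$-component $1$. It follows that $\tilde x=\widetilde{yx'}$, and so $x=yx'$. This proves injectivity.

The bijection (12) respects both actions and all restrictions. The $\tilde Z$ are exactly the submodules of $X$ containing $\operatorname{rad}X$.

These submodules suffice to compute $\mathcal H_X$, since they include all maximal submodules. They also suffice for $\Theta_X$. Indeed, $\mu_a(X',X)$ vanishes unless $X'$ is an intersection of maximal proper $a$-stable submodules, and each of those contains $\operatorname{rad}X$ by Nakayama's lemma. Therefore
$$U(X,\pi)=\Psi\bigl(U_{n-s(M)}(\pi)\bigr),\qquad\Theta(X,\pi)=\Psi\bigl(\Theta_{n-s(M)}(\pi)\bigr),$$
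where $\Psi=\mathbb C[E]\otimes_{\operatorname{Aut}(M\oplus V)}(-)$. The set $E$ is nonempty and $\operatorname{Aut}(M\oplus V)$ acts freely on it, so $\Psi$ kills no nonzero representation.

**Conclusion.** If $X_{\mathfrak c}\not\le F$, all members of $\mathfrak c$ have $U=0$ and have embedding number zero in every $Y\le F$. For the other series, (G1) and Lemma 4 give (a). Property (G2) gives the straightening law
$$\Theta(\mathfrak c(\beta))=\begin{cases}(-1)^{|j|}\,\Pi(\mathfrak c,\alpha)&\text{if }\beta=\alpha^{[j]}\text{ with }|\alpha|=n-s(X_{\mathfrak c})-\delta_{\mathfrak c},\\0&\text{otherwise.}\end{cases}\tag{13}$$
Substituting (13) in Lemma 5 gives (b).

For (c), an $\alpha$ of the required size with $\alpha^{[0]}=\beta$ exists exactly when $n-s(X_{\mathfrak c})-\delta_{\mathfrak c}-|\beta|\ge\beta_1$. This is the inequality $s(X)+w\le n$. For an ordinary partition,
$$|\alpha^{[j]}|=|\alpha|-\alpha_{j+1}+j\tag{14}$$
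is strictly increasing in $j$. So if $j_i\ge1$, the socle of the module in $\mathfrak c(\alpha^{[j]})$ contains $S_i$ at least $n_i-w_i+1$ times. That module cannot embed in $Y$ when $s(Y)+w\le n$, and only the term $j=0$ remains. ∎

**Remark.** The case $j=0$ of (13), together with (2), gives a character formula for every irreducible $U(X,\pi)\neq0$ of $G$:
$$\operatorname{tr}(g\mid U(X,\pi))=\frac1{|\operatorname{Aut}X|}\sum_{a\in\operatorname{Aut}X}\operatorname{tr}\pi(a)\sum_{aZ=Z}\mu_a(Z,X)\,\#\{f\in\operatorname{Inj}(Z,F):gf=fa\}.$$

## 7. The Bader–Onn representations

**Proof of Theorem 2.** We follow $(M\oplus S^{|\beta|},\chi^\beta)$ through the reduction. If $M=0$, we are already in §5.1. Otherwise, apply §5.2 with $\theta=0$, then §5.3, and then §5.2 with $\theta=0$. The frames are
$$(B,P,Q),\quad(B,0,Q),\quad(B,Q^*,0),\quad(B,0,0).$$
Inverse transposition fixes the parabolic permutation characters, so it fixes $\chi^\beta$. The final representation is therefore $1\boxtimes\chi^\beta$.

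Hence the pairs $(M\oplus S^{|\beta|},\chi^\beta)$ form a series with $X_{\mathfrak c}=M$ and $\delta_{\mathfrak c}=t(M)$. The pair $(\lambda,1)$ corresponds to the multipartition with components $(v_i)$, so it has $w=t(\lambda)$. Theorem 1 now gives the nonvanishing criterion, part (a), and equality in (b) when $t(\lambda)+s(\nu)\le n$.

For an embedding type $\kappa$ of $\lambda$ in $\nu$, let $T_\kappa:\mathcal F_\lambda\to\mathcal F_\nu$ send $x$ to the sum of all $y\supset x$ such that $x\subset y$ has type $\kappa$. Regard $\mathcal U_\lambda=\mathcal H_\lambda^{\operatorname{Aut}\lambda}$ as a subspace of $\mathcal F_\lambda$.

By the proof of Lemma 4, the $C_u$ with $u\in\operatorname{Inj}(\lambda,\nu)$ span the $G$-maps $\mathcal H_\lambda\to\mathbb C[\operatorname{Inj}(\nu,F)]$. Averaging over $\operatorname{Aut}\lambda\times\operatorname{Aut}\nu$ shows that the $e(\lambda,\nu)$ operators $T_\kappa|_{\mathcal U_\lambda}$ span $\operatorname{Hom}_G(\mathcal U_\lambda,\mathcal F_\nu)$. This proves the inequality in (b).

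It remains to find a linear relation among these operators when $t_i(\lambda)+s_i(\nu)>n_i$ for some $i$. Put
$$\lambda^+=\lambda\oplus S_i^{\,n_i+1-s_i(\lambda)-t_i(\lambda)}.$$
Then $s_i(\lambda^+)\le s_i(\nu)$. Adjoining simple submodules of $\nu$ to a copy of $\lambda$ shows that $\lambda^+\le\nu$.

Apply (a) to $\mathcal F_{\lambda^+}$. By (14), only $j=0$ and the $i$-th unit vector contribute, so
$$\langle\mathcal U_\lambda,\mathcal F_{\lambda^+}\rangle=e(\lambda,\lambda^+)-1 .$$
In any embedding $M\oplus W\to M\oplus W^+$ with $W,W^+$ semisimple, the component $M\to W^+$ kills $\operatorname{soc}M$. The component $M\to M$ is therefore an automorphism. After applying an automorphism of the target, the image is the sum of $M$ and a subspace of $W^+$. Hence $e(\lambda,\lambda^+)=1$, and $\mathcal U_\lambda$ does not occur in $\mathcal F_{\lambda^+}$.

The composite of the incidence operators $\mathcal F_\lambda\to\mathcal F_{\lambda^+}\to\mathcal F_\nu$ therefore kills $\mathcal U_\lambda$. This composite is a combination of the $T_\kappa$ with nonnegative coefficients, not all zero. This is the required relation. ∎

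**Recovering the theorem of Bader and Onn.** In a symmetric couple $(F,\phi)$, the module $\phi$ is symmetric, and each type of submodule of $\phi$ is the intersection of two copies of $\phi$ in $F$.

Given $\lambda\le\phi$, choose copies $f,f'$ with $z=f\cap f'\cong\operatorname{rad}\lambda$. By symmetry of $\phi$, there is an isomorphism $h:f\to f'$ fixing $z$ pointwise, and $z$ is the radical of a copy of $\lambda$ in $f$. The map $(x,y)\mapsto x+h(y)-y$ embeds $f\oplus f/z$ in $F$. Since $\lambda/\operatorname{rad}\lambda\le f/z$, we obtain
$$s(\phi)+t(\lambda)\le n .$$
Theorem 2 now gives (1) for all $\lambda,\nu\le\phi$.

Symmetry of $\phi$ also shows that $e(X,\pi;\phi,1)$ equals $1$ if $X\le\phi$ and $\pi=1$, and equals $0$ otherwise. Lemma 5 and (13) give $\mathcal F_\phi=\bigoplus_{\lambda\le\phi}\mathcal U_\lambda$. Our labels agree with those of [BO1], because in both cases $\lambda$ is the least $\nu\le\phi$ for which $\mathcal U_\lambda$ occurs in $\mathcal F_\nu$.

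**Proof of Corollary 3.** Here $s=t=\operatorname{rk}$, $N=n-2c$ and $\alpha=(n-c-l,\,l-c)$. The module in the term $j=1$ of Theorem 2(a) has rank $n+1-l$. For $j\ge2$ it has rank $n-c+j$, so terms with $j\geq 2$ and $j>c$ vanish. The first two assertions now follow from Theorem 2.

Suppose that $2\operatorname{rk}\nu\le n+1$. If $U(X,\pi)\ne0$, then $2w\le\operatorname{rk}X+w\le n$. Hence $\operatorname{rk}\nu+w\le n$, and Theorem 1(c) gives the stated decomposition.

If $2\operatorname{rk}\nu\ge n+2$, take $\lambda=(1^l)$ with $l=n+1-\operatorname{rk}\nu$. Then $\lambda\le\nu$ and $2l\le n$. By Theorem 2(b), the multiplicity of $\mathcal U_\lambda$ is smaller than $e(\lambda,\nu)$, so the decomposition fails. ∎

## References

* [BO1] U. Bader, U. Onn, *Geometric representations of GL(n,R), cellular Hecke algebras and the embedding problem*, arXiv:math/0411461.
* [BO2] U. Bader, U. Onn, *On some geometric representations of GL(n,O)*, arXiv:math/0404408.
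* [CMO] T. Crisp, E. Meir, U. Onn, *Functor morphing and representations of automorphism groups of modules*, arXiv:2308.03248.
* [DG] A. Djament, T. Gaujal, *Représentations génériques des groupes linéaires finis en inégale caractéristique*, arXiv:2305.02581.
* [GH] S. Gurevich, R. Howe, *Harmonic analysis on GL(n) over finite fields*, arXiv:2105.12369.
* [H] G. Hill, *On the nilpotent representations of $\mathrm{GL}_n(\mathcal O)$*, Manuscripta Math. 82 (1994).
* [IFM] *The image of functor morphing*, arXiv:2603.26368.
* [K] F. Knop, *A construction of semisimple tensor categories*, arXiv:math/0605126; *Tensor envelopes of regular categories*, arXiv:math/0610552.
* [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
* [OS1] U. Onn, P. Singla, *Geometric interpretation of Murphy bases and an application*, arXiv:1101.2738.
* [OS2] U. Onn, P. Singla, *On the unramified principal series of GL(3) over non-archimedean local fields*, arXiv:1210.5640.
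* [Z] A. Zelevinsky, *Representations of Finite Classical Groups: A Hopf Algebra Approach*, Lecture Notes in Math. 869, Springer, 1981.
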